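\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Hom}{Hom}

\title{Atiyah classes and dg-Lie algebroids from sprays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Batakidis and Voglaire: a Lie pair
$(L,A)$ gives rise to a dg-Lie algebroid over $L[1]\oplus L/A$, and the Atiyah
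class of this dg-Lie algebroid corresponds to that of the pair under a
quasi-isomorphism.
The homological vector field is obtained in closed form, by moving a
differential ideal along the flow of a spray, and it squares to zero by
construction.
The comparison of Atiyah classes uses only the leading term of this vector field
and the fact that its square is zero.
The proof applies to all Lie pairs, matched or not.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The Atiyah class first appeared as the obstruction to holomorphic connections
\cite{Atiyah}, and Kapranov \cite{Kapranov} later recognized it as a source of
Lie brackets.
This note concerns two of its descendants in differential geometry.
To a Lie pair $(L,A)$ with quotient $B=L/A$, Chen--Sti\'enon--Xu \cite{CSX}
attach a class
\[ \alpha_{(L,A)}\in H^1(A,\Hom(B\otimes B,B)). \]
To a dg-Lie algebroid $\D$, Mehta--Sti\'enon--Xu \cite{MSX} attach a class
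\[ \alpha_\D\in H^1(\Gamma(\Hom(\D\otimes\D,\D))). \]
Batakidis and Voglaire \cite{BV} built a dg-Lie algebroid from any Lie pair, and
proved that the two classes correspond when the pair comes from a matched pair.
Our purpose is to give a simpler proof of both results.

Consider the graded manifold $\M=L[1]\oplus B$, with the inclusion
$\iota:A[1]\to\M$ and the projection $p:\M\to L[1]$.
Let $b^k$ be linear fiber coordinates on $B$, and let $\beta^k$ be the
corresponding one-forms on $L$.
We call a homological vector field $D$ on $\M$ \emph{admissible} if it extends
the Lie algebroid differential $d_L$ and satisfies $Db^k=-\beta^k+O(b)$.

\begin{theorem}
\label{thm:first}
  Let $(L,A)$ be a Lie pair.
  A splitting $\phi:B\to L$ of the quotient map and an $L$-connection $\nabla$
  on $B$ determine an admissible vector field on $\M$, given by
  formula~\eqref{eq:formula} below.
  For every admissible vector field, $\iota$ and $p$ are morphisms of
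  dg-manifolds, and the vertical tangent bundle $\D=T^p\M$ is a dg-Lie algebroid
  over $\M$.
\end{theorem}

\begin{theorem}
\label{thm:second}
  Let $(L,A)$ be a Lie pair and $D$ an admissible vector field on $\M$. Then
  \[
    \iota^*:(\Gamma(\Hom(\D\otimes\D,\D)),D)\to
    (\Gamma(\Lambda A^\vee\otimes\Hom(B\otimes B,B)),d_A)
  \]
  is a quasi-isomorphism, and $\iota^*\alpha_\D=\alpha_{(L,A)}$.
\end{theorem}

The vector field used in \cite{BV} is the Fedosov differential
$\nabla-\delta+X$ of a torsion-free connection.
Its form shows that it is admissible, so Theorem~\ref{thm:second} applies to it.
The second main theorem of \cite{BV} is the case of a matched pair
$L=A\oplus B$ \cite{Mokri}, with $\nabla$ the sum of the $A$-action and a
torsion-free $B$-connection on $B$.
We also show that, for torsion-free $\nabla$, our formula produces exactly the
Fedosov differential (Proposition~\ref{prop:fedosov}).
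The proofs of the two theorems do not depend on this identification.

Let us compare our argument with the earlier ones.
Two constructions of $D$ are available.
The first, in \cite{BV} and independently in Sti\'enon--Xu \cite{SX}, follows
Fedosov and Dolgushev \cite{Fedosov,Dolgushev}: one solves a nonlinear recursion
for $X$, and then proves $D^2=0$ by a second recursion based on the Bianchi
identities.
The other \cite{SX} rests on the Poincar\'e--Birkhoff--Witt theorem for Lie
pairs \cite{LSXpbw}.
Theorem~\ref{thm:second} was extended from matched pairs to all Lie pairs, for
the Fedosov differential, by Liao--Sti\'enon--Xu \cite[Section~1.7]{LSX}.
In these works the quasi-isomorphism comes from a spectral sequence or from
homological perturbation, and the Atiyah class is read from the quadratic term
that the recursion provides.
Liao \cite{Liao} proved an analogous comparison for a different dg-Lie algebroid,
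with base $A[1]$.

Here we adjoin the differentials $db^k$ to the functions on $\M$.
The $\beta^k$ generate a differential ideal of the resulting dg-algebra, because
$A$ is a subalgebroid.
The flow of a spray carries this ideal to another one, with generators
$\beta^k+db^k+O(b)$.
Passing to the quotient eliminates the $db^k$ and leaves a differential on
$C^\infty(\M)$.
There is no flatness equation to solve or to verify, and neither curvature nor
enveloping algebras enter.
For Theorem~\ref{thm:second}, we invert one operator on the kernel of $\iota^*$
and inspect the first two Taylor coefficients of the identity $D^2b^k=0$.

Several ingredients are borrowed.
Flat connections have long been derived from formal exponential maps in the case
$L=TM$, $A=0$ \cite{EW,BCM}, and an exponential map for Lie pairs was defined by
means of local groupoids in \cite{LSXpbw}.
The flow of a spray, viewed as an automorphism of a pullback Lie algebroid, is
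used by Cabrera--M\u{a}rcu\c{t}--Salazar \cite[Section~3.2]{CMS} to recover
Yudilevich's solution of the Maurer--Cartan equation \cite{Yudilevich}.
What we add is to apply a formal version of this flow to the ideal of $A$.
The operators $\delta$ and $h$ of Section~\ref{sec:quasi} go back to Fedosov,
and the inversion argument there is a standard substitute for the perturbation
lemma.
The flat connection on $\D$ and the expression of its Atiyah cocycle by second
derivatives are taken from \cite{BV} and \cite[Lemma~1.19]{LSX}.

Section~\ref{sec:preliminaries} fixes the definitions.
Theorem~\ref{thm:first} is proved in Section~\ref{sec:construction} and
Theorem~\ref{thm:second} in Section~\ref{sec:quasi}.
Section~\ref{sec:fedosov} makes the link with the Fedosov differential.

\section{Preliminaries}
\label{sec:preliminaries}

Scalars are real or complex.
Algebras, modules and ideals are sheaves over the base manifold $M$, and
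cohomology is that of global sections.
Formulas with indices are local, and repeated indices are summed.

\subsection{Lie pairs}

A \emph{Lie pair} $(L,A)$ consists of a Lie algebroid $L\to M$ and a Lie
subalgebroid $A\to M$.
We write $\Omega(L)=\Gamma(\Lambda L^\vee)$, and $l\mapsto\ol l$ for the
quotient map $L\to B=L/A$.
The formula $a\cdot\ol l=\ol{[a,l]}$ makes $B$ an $A$-module.

Let $e_j$ be a local frame of $B$ and $b^k$ the dual frame, and define
$\beta^k\in\Omega^1(L)$ by $\beta^k(l)=b^k(\ol l)$.
The $\beta^k$ generate the kernel of the restriction map
$\Omega(L)\to\Omega(A)$.
Since $A$ is a subalgebroid, restriction is a chain map, so this kernel is
stable under $d_L$.

An $L$-connection on $B$ is given locally by one-forms
$\omega^k_j\in\Omega^1(L)$, with
\[ \nabla e_j=\omega^k_je_k,\qquad \nabla b^k=-\omega^k_jb^j . \]
Its torsion $T(l,l')=\nabla_l\ol{l'}-\nabla_{l'}\ol l-\ol{[l,l']}$ and its
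curvature $R(l,l')=[\nabla_l,\nabla_{l'}]-\nabla_{[l,l']}$ have components
\begin{equation}
\label{eq:structure}
  T^k=d_L\beta^k+\omega^k_j\beta^j,\qquad
  R^k_j=d_L\omega^k_j+\omega^k_m\omega^m_j .
\end{equation}
Taking $l$ in $\Gamma(A)$ shows that a torsion-free connection extends the
$A$-action.

\subsection{Differential graded manifolds}

We use the conventions of \cite{BV,MSX}.
A \emph{dg-manifold} is a graded manifold with a homological vector field, that
is, a derivation of degree $1$ and square zero of its functions.
A \emph{dg-Lie algebroid} over it is a graded Lie algebroid $\D$ which is also a
dg-vector bundle, in such a way that the two resulting differentials on the
functions on $\D[1]$ anticommute.

The algebra of functions on $\M=L[1]\oplus B$ is
\[ C=\Gamma(\Lambda L^\vee\otimes\hat SB^\vee),\qquad
   \text{locally}\quad C=\Omega(L)[[b^1,\dots,b^s]], \]
where the $b^k$ have degree $0$.
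The polynomial degree in the $b^k$ is called the \emph{$b$-degree}, and $O(b^r)$
stands for an element all of whose terms have $b$-degree at least $r$.
A derivation maps $O(b^{r+1})$ to $O(b^r)$, so it acts on power series term by
term.
The map $p^*$ is the inclusion $\Omega(L)\subset C$, and $\iota^*:C\to\Omega(A)$
is the quotient by the ideal generated by the $b^k$ and the $\beta^k$.

The sections of $\D=T^p\M$ are the derivations of $C$ that vanish on
$\Omega(L)$.
They have the local basis $\partial_j=\partial/\partial b^j$.
Identifying $\partial_j$ with $e_j$, we get
\[ \Gamma(\D)=C\otimes\Gamma(B),\qquad
   \Gamma(\Hom(\D\otimes\D,\D))=C\otimes\Gamma(\Hom(B\otimes B,B)), \]
with tensor products over $C^\infty(M)$.
On these modules, $\iota^*$ acts through the first factor.

\subsection{Atiyah classes}

Let $\nabla$ be an $L$-connection on $B$ extending the $A$-action, with
curvature $R$. Then
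\begin{equation}
\label{eq:at-pair}
  \At^\nabla(a)(\ol l,e)=R(a,l)e,
  \qquad a\in\Gamma(A),\ l\in\Gamma(L),\ e\in\Gamma(B),
\end{equation}
is a $1$-cocycle of $A$ with values in $\Hom(B\otimes B,B)$.
Its class $\alpha_{(L,A)}$ does not depend on $\nabla$ \cite{CSX}.

Let $\D$ be a dg-Lie algebroid, with differential $Q$ on its sections, and let
$\nabla$ be a $\D$-connection on $\D$. Then
\begin{equation}
\label{eq:at-dg}
  \At^\nabla(Y,Z)=Q(\nabla_YZ)-\nabla_{QY}Z-(-1)^{|Y|}\nabla_Y(QZ)
\end{equation}
is a cocycle of degree $1$ in $\Gamma(\Hom(\D\otimes\D,\D))$.
Its class $\alpha_\D$ does not depend on $\nabla$ \cite{MSX}.
These two facts, which are needed to state Theorem~\ref{thm:second}, are the
only results we quote.

\section{dg-Lie algebroids from sprays}
\label{sec:construction}

This section contains the proof of Theorem~\ref{thm:first}.
Fix a splitting $\phi:B\to L$ and an $L$-connection $\nabla$ on $B$.

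\subsection{Setup}

In a local frame, adjoin to $C$ anticommuting variables $db^k$ of degree~$1$:
\[ W=C[db^1,\dots,db^s]. \]
Extend $d_L$ to a differential $d$ of the algebra $W$ by $d(b^k)=db^k$ and
$d(db^k)=0$.
A change of frame $\tilde b^k=g^k_jb^j$, together with
$d\tilde b^k=(d_Lg^k_j)b^j+g^k_j\,db^j$, respects $d$.
So $W$ is a globally defined dg-algebra.
It contains $\Omega(L)$ as a dg-subalgebra and $C$ as a graded subalgebra.
Geometrically, $W$ consists of the forms on the pullback of $L$ to the formal
neighborhood of the zero section of $B$.

Give \emph{weight} $1$ to $b^k$ and $db^k$, and weight $0$ to $\Omega(L)$.
The weight is independent of the frame and is preserved by $d$, and $W$ is the
product of its weight components.

\begin{definition}
  The \emph{contraction with the spray} of $(\phi,\nabla)$ is the derivation
  $i_\xi$ of $W$ of degree $-1$ given by
  \[
    i_\xi\lambda=\lambda(\phi e_j)\,b^j\quad(\lambda\in\Omega^1(L)),
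    \qquad i_\xi(db^k-\nabla b^k)=0 .
  \]
\end{definition}

The elements $db^k-\nabla b^k$ transform like the $b^k$, so $i_\xi$ is globally
defined.
It raises the weight by one, its values are $O(b)$, and $i_\xi\beta^k=b^k$.
The Lie derivative
\[ \L=d\,i_\xi+i_\xi\,d \]
is a derivation of degree $0$ that commutes with $d$ and raises the weight by
one.
Hence $\Phi=\exp\L$ is a well-defined automorphism of the dg-algebra $W$.

\subsection{The differential}

Let $I\subset W$ be the ideal generated by the $\beta^k$.
It is stable under $d$, because $d_L\beta^k$ vanishes on $A$.
Therefore the ideal $J=\Phi(I)$, which is generated by the $\Phi\beta^k$, is
also stable under $d$.

\begin{proposition}
\label{prop:construction}
  The composite $C\to W\to W/J$ is an isomorphism of graded algebras.
  The differential $D$ on $C$ that corresponds to $d$ is admissible.
\end{proposition}

\begin{proof}
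  We have $\L\beta^k=db^k+i_\xi d_L\beta^k=db^k+O(b)$.
  For $n\geq2$, the element $\L^n\beta^k$ has degree $1$ and weight $n$.
  Each of its monomials contains at most one factor $db^j$, and hence at least
  one factor $b^j$.
  Thus
  \[
    \Phi\beta^k=U^k_j\,db^j+V^k,\qquad U=1+O(b),\quad V^k=\beta^k+O(b),
  \]
  with $U^k_j\in C$ of degree $0$ and $V^k\in C$ of degree $1$.
  The matrix $U$ is invertible, so $J$ is generated by the elements
  $db^k+(U^{-1})^k_jV^j$.
  Taking the quotient by $J$ therefore amounts to substituting an element of $C$
  for each free variable $db^k$, and $C\to W/J$ is an isomorphism.

  The differential $D$ extends $d_L$ because $d$ does.
  Finally, $Db^k$ is the element of $C$ congruent to $db^k$ modulo $J$, namely
  \begin{equation}
  \label{eq:formula}
    Db^k=-(U^{-1})^k_jV^j=-\beta^k+O(b). \qedhere
  \end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
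  The first assertion is Proposition~\ref{prop:construction}.
  Now let $D$ be any admissible vector field.
  It extends $d_L$, so $p^*$ is a chain map.
  Both $Db^k$ and $D\beta^k=d_L\beta^k$ lie in the ideal $\ker\iota^*$.
  So $D$ descends to $\Omega(A)$, where it agrees with the differential $d_A$
  induced by $d_L$.
  Hence $\iota^*$ is a chain map.

  The derivations vanishing on $\Omega(L)$ are closed under brackets.
  They are also stable under $Q=[D,\cdot\,]$, because $D$ preserves $\Omega(L)$.
  So $\D$ is both a Lie subalgebroid and a dg-subbundle of $T\M$.
  The functions on $\D[1]$ are the differential forms on $\M$ restricted to
  $\D$.
  Their two differentials are induced by the de~Rham differential and the Lie
  derivative along $D$, which anticommute.
\end{proof}

\begin{example}
  Let $L$ be a Lie algebra, $A=0$ and $\nabla=\frac12\ad$.
  Put $b=b^ke_k$ and $\beta=\beta^ke_k$.
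  Then $\L b=0$ and $\L\beta=db-[b,\beta]$, which gives
  \[
    \Phi\beta=\frac{1-e^{-\ad_b}}{\ad_b}\,db+e^{-\ad_b}\beta,
    \qquad
    Db=-\frac{\ad_b}{e^{\ad_b}-1}\,\beta .
  \]
\end{example}

\section{The quasi-isomorphism}
\label{sec:quasi}

We now prove Theorem~\ref{thm:second}.
Throughout this section, $D$ is an arbitrary admissible vector field.

\subsection{Taylor coefficients}

Write $\theta^k=Db^k$ and expand
\begin{equation}
\label{eq:taylor}
  \theta^k=-\beta^k-\gamma^k_jb^j+\tfrac12q^k_{mj}b^mb^j+O(b^3),
\end{equation}
where $\gamma^k_j$ and $q^k_{mj}=q^k_{jm}$ are in $\Omega^1(L)$.
The Leibniz rule for $D$ shows that the linear term defines an $L$-connection
$\nabla^D$ on $B$, with connection forms $\gamma^k_j$.

\begin{lemma}
\label{lem:taylor}
  The connection $\nabla^D$ is torsion-free, and its curvature is
  $R^k_j=q^k_{mj}\beta^m$.
\end{lemma}

\begin{proof}
  Applying $D$ to \eqref{eq:taylor} gives
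  \begin{align*}
    0=D\theta^k
    &=-d_L\beta^k-(d_L\gamma^k_j)b^j+\gamma^k_m\theta^m
      -q^k_{mj}\theta^mb^j+O(b^2)\\
    &=-(d_L\beta^k+\gamma^k_m\beta^m)
      -(d_L\gamma^k_j+\gamma^k_m\gamma^m_j-q^k_{mj}\beta^m)\,b^j+O(b^2).
  \end{align*}
  Compare with \eqref{eq:structure}.
\end{proof}

In particular, $\nabla^D$ extends the $A$-action.
We also record that the differential of $\Gamma(\D)$ is given by
\begin{equation}
\label{eq:Q}
  Q\partial_j=[D,\partial_j]=-(\partial_j\theta^k)\,\partial_k
  =\gamma^k_j\partial_k+O(b).
\end{equation}

\subsection{Acyclicity of the kernel}
\label{ssec:acyclic}

Choose a splitting $\phi:B\to L$.
Let $\delta=\beta^k\partial_k$, and let $h$ be the derivation of $C$ of degree
$-1$ with $h\lambda=\lambda(\phi e_j)b^j$ for $\lambda\in\Omega^1(L)$.
Both are $C^\infty(M)$-linear, and $h$ raises the $b$-degree by one.
The derivation
\[ N=\delta h+h\delta \]
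fixes $b^k$ and $\beta^k$, and kills the one-forms that vanish on $\phi(B)$.
With respect to $L=A\oplus\phi(B)$, it therefore acts on
$\Gamma(\Lambda A^\vee\otimes\Lambda^vB^\vee\otimes S^rB^\vee)$ as
multiplication by $v+r$.

\begin{proposition}
\label{prop:quasi}
  Let $F=\Hom(B\otimes B,B)$. The map
  $\iota^*:(C\otimes\Gamma(F),D)\to(\Omega(A)\otimes\Gamma(F),d_A)$
  is a quasi-isomorphism.
\end{proposition}

\begin{proof}
  Passing to duals and tensor products in \eqref{eq:Q}, we get
  $De=\nabla^De+O(b)$ for all $e\in\Gamma(F)$.
  Since $\nabla^D$ extends the $A$-action and $\iota$ is a morphism of
  dg-manifolds, the Leibniz rule shows that $\iota^*$ is a chain map.
  It is surjective, so it suffices to prove that its kernel $K$ is acyclic.

  Let $\delta$, $h$ and $N$ act on $C\otimes\Gamma(F)$ through the first factor.
  The kernel $K$ is the product of the components with $v+r>0$.
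  It is thus preserved by $h$, and $N$ is invertible on it.
  By admissibility, $D+\delta$ does not lower the $b$-degree.
  Consequently
  \[ H:=-(Dh+hD)=N-P,\qquad P=(D+\delta)h+h(D+\delta), \]
  where $P$ raises the $b$-degree.
  So $H$ is invertible on $K$, with inverse
  $\sum_{n\geq0}(N^{-1}P)^nN^{-1}$.
  But $H$ is a null-homotopic chain map.
  The map it induces on the cohomology of $K$ is both bijective and zero, so
  this cohomology vanishes.
\end{proof}

\subsection{Atiyah classes}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
  In view of Proposition~\ref{prop:quasi}, it remains to compare the classes.
  The formula $\nabla^0_Y(f^k\partial_k)=Y(f^k)\partial_k$ defines a
  $\D$-connection on $\D$.
  It is independent of the frame, because sections of $\D$ kill the transition
  functions.
  As $\nabla^0\partial_j=0$, only the last term of \eqref{eq:at-dg} survives on
  basis elements, and \eqref{eq:Q} gives
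  \[
    \At^{\nabla^0}(\partial_m,\partial_j)
    =(\partial_m\partial_j\theta^k)\,\partial_k
    =q^k_{mj}\partial_k+O(b).
  \]
  On the other hand, the $\beta^m$ vanish on $A$.
  So for $a\in\Gamma(A)$, Lemma~\ref{lem:taylor} and \eqref{eq:at-pair} give
  \[ \At^{\nabla^D}(a)(e_m,e_j)=q^k_{mj}(a)\,e_k . \]
  Hence $\iota^*\At^{\nabla^0}=\At^{\nabla^D}$ already as cocycles, and
  $\iota^*\alpha_\D=\alpha_{(L,A)}$.
\end{proof}

\section{Relation to the Fedosov differential}
\label{sec:fedosov}

Let $\nabla$ be torsion-free, and denote also by $\nabla$ the derivation of $C$
that extends $d_L$ and the connection on $B^\vee$.
The \emph{Fedosov differential} of \cite{BV,SX} is a homological vector field of
the form
\begin{equation}
\label{eq:fedosov}
  \nabla-\delta+X^k\partial_k,\qquad X^k=O(b^2),\qquad hX^k=0 .
\end{equation}
The last condition is written $\kappa(X)=0$ in \cite{BV}, where $\kappa$ is
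$N^{-1}h$.
We recover its existence and uniqueness from our construction.

\begin{proposition}
\label{prop:fedosov}
  If $\nabla$ is torsion-free, the vector field $D$ of
  Proposition~\ref{prop:construction} is the unique homological vector field of
  the form \eqref{eq:fedosov}.
\end{proposition}

\begin{proof}
  Put $\theta^k=Db^k$ and $X^k=\theta^k+\beta^k-\nabla b^k$.
  We first check that $hX^k=0$.
  Let $i_E$ be the derivation of $W$ of degree $-1$ that vanishes on $C$ and
  sends $db^k$ to $b^k$.
  Then $[d,i_E]$ is multiplication by the weight.
  Derivations of $W$ of degree $-2$ vanish, so $[i_\xi,i_\xi]=[i_E,i_\xi]=0$.
  It follows that
  \[ [i_\xi,\L]=0,\qquad [i_E,\L]=[[i_E,d],i_\xi]=i_\xi . \]
  By induction $i_E\L^n=\L^ni_E+n\,i_\xi\L^{n-1}$, and hence
  $(i_E-i_\xi)\Phi=\Phi\,i_E$.
  So $i_E-i_\xi$ kills the $\Phi\beta^j$, and with them
  $db^k-\theta^k=(U^{-1})^k_j\,\Phi\beta^j$.
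  Since $i_\xi$ restricts to $h$ on $C$, this reads
  $b^k-h(\nabla b^k)+h\theta^k=0$, that is, $hX^k=0$.

  For the remaining claims we use the following consequence of
  $N=\delta h+h\delta$: if $y\in C$ is homogeneous of positive $b$-degree and
  $\delta y=hy=0$, then $y=0$.

  By \eqref{eq:taylor}, the lowest possible term of $X^k$ is
  $y^k=(\omega^k_j-\gamma^k_j)b^j$, and $hy^k=0$.
  Both $\nabla$ and $\nabla^D$ are torsion-free, so \eqref{eq:structure} gives
  $(\omega^k_j-\gamma^k_j)\beta^j=0$, which means $\delta y^k=0$.
  Thus $y^k=0$ and $X^k=O(b^2)$.

  Finally, let $D'$ be another homological vector field of the form
  \eqref{eq:fedosov}, and put $\theta'^k=D'b^k$.
  Suppose that $\theta^k-\theta'^k=y^k+O(b^{r+1})$ for all $k$, with $y^k$ of
  $b$-degree $r\geq2$.
  Then $hy^k=0$, and
  \[
    0=D\theta^k-D'\theta'^k
     =D(\theta^k-\theta'^k)+(\theta^j-\theta'^j)\,\partial_j\theta'^k
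     =-\delta y^k+O(b^r).
  \]
  So $\delta y^k=0$, whence $y^k=0$.
  By induction on $r$, we conclude that $D'=D$.
\end{proof}

\end{document}
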